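# Exact quantum critical scaling in spin glasses of two-, three- and four-component rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the paramagnetic saddle point of the infinite-range quantum rotor spin glass at $M=2,3,4$, with no expansion in $1/M$. We prove that it ends at a quantum critical point with $1/\tau^2$ correlations, and that the spectral scaling function is exactly that of $M=\infty$, at both zero and nonzero temperature. The gap obeys the parameter-free law $\Delta(T)^2\sim\Delta(0)^2+2\pi^2T^2/[3\ln(1/T)]$. At $T=0$ and distance $\delta$ from the transition, $\Delta^2\ln(1/\Delta)=O(\delta)$, with a matching lower bound for $M=2$.

---

The standard picture of the quantum transition in infinite-range spin glasses comes from Ye, Sachdev and Read [1] and from Miller and Huse [2]. Reference [1] solved the rotor model at $M=\infty$. It found $1/\tau^2$ critical correlations, a square-root spectral threshold and logarithmic violations of scaling. It then argued by power counting that the $T=0$ results survive at each order in $1/M$. A Landau theory [3] extended this picture, which is reviewed in Ref. [4]. Such arguments assume a regular self-energy and a nonzero effective quartic coupling. An asymptotic series cannot guarantee either property at a given finite $M$.

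Rigorous work has concentrated on the transverse-field Ising case. It includes replica symmetry breaking at weak field [5], a Parisi formula, the phase boundary of a self-overlap-corrected model, and the absence of glass order at strong field [6]. We know of no proof of the critical behavior for rotors with finite $M$.

Here we supply one for XY, Heisenberg and $O(4)$ rotors. It also covers $T>0$, where Ref. [1] expected finite $M$ to change the scaling function. The main obstacle for $M=3,4$ is that Griffiths' second inequality is unavailable, so the self-consistency map is not known to be monotone. We show instead that its linearization is bounded *in absolute value* by the Gaussian one. Like Refs. [1,2], we start from the single-site equation of the $N\to\infty$ limit.

The Hamiltonian is
$$
H=\frac{g}{2M}\sum_i\hat L_i^2+\frac{M}{\sqrt N}\sum_{i<j}J_{ij}\,\hat n_i\cdot\hat n_j ,
$$
with unit vectors $\hat n_i\in\mathbb R^M$ and independent centered Gaussian $J_{ij}$ of variance $J^2$. We put $s=\sqrt M\,\hat n$ and choose units with $g(M-1)/M=1$. Imaginary time runs over the circle $[-\beta/2,\beta/2]$, $\beta=1/T$, or over the line at $T=0$.

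For an even kernel $K\ge0$, let $\mathbb E_K$ be the free-rotor path measure reweighted by $\exp[\frac12\iint K(\tau-\tau')\,s_\tau\cdot s_{\tau'}]$, and let $G_K(\tau)=\mathbb E_K\,s^1_0s^1_\tau$. The paramagnetic saddle point satisfies [1,7]
$$
K=J^2Q,\qquad Q=G_K. \tag{1}
$$
A kernel is *reflection positive* if its Fourier transform has the form
$$
\hat Q(\omega)=\int_0^\infty\frac{E^2\,\sigma(dE)}{\omega^2+E^2},\qquad \sigma(dE)=\frac{2\chi''(E)}{\pi E}\,dE, \tag{2}
$$
with $\sigma$ a finite positive measure. At $T>0$ an atom at $E=0$ is allowed, and it contributes only at $\omega=0$. Such kernels decrease with $|\tau|$, and (2) defines $\hat Q$ at all real $\omega$.

By a *solution* we mean a reflection positive solution of (1) that obeys the stability condition $J\chi\le1$, where $\chi=\int Q$. It is *critical* if $J\chi=1$. We need only $J\le1/5$ and small $T$. The *paramagnetic branch* is the continuous family of solutions with $J\chi<1$ that starts at $J=0$. Its endpoint is $J_c(T)$, and $J_c=J_c(0)$.

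For $M=2,3,4$ we shall prove the following.

**(A)** The $T=0$ branch converges to a critical solution $Q_c$, and $1/8\le J_c\le16/(9\pi^2)$. In the original units,
$$
\frac{9\pi^2}{16}\le\frac{M-1}{M}\,\frac{g_c}{J}\le8 .
$$
For small $T>0$, $J_c(T)>J_c$.

**(B)** There is a constant $b>0$ such that $Q_c(\tau)\sim b/(\pi J_c\tau^2)$. Define $\Delta=(1-J\chi)/b$ on the branch. As $(J,T)\to(J_c,0)$ with $J\le J_c$, and $\omega\to0$,
$$
1-J\hat Q(\omega)\sim b\sqrt{\omega^2+\Delta^2},\qquad
\frac{\chi''(\Delta x)}{\Delta}\to\frac b{J_c}\sqrt{(x^2-1)_+}\,. \tag{3}
$$
The second limit is vague convergence of measures on $x\ge0$.

**(C)** In the same limit,
$$
\Delta(J,T)^2\sim\Delta(J,0)^2+\frac{2\pi^2T^2}{3\ln(1/T)}. \tag{4}
$$

**(D)** Near the critical point,
$$
\Delta(J,0)^2\ln\frac1{\Delta(J,0)}\le C(J_c-J),\qquad T^2\le C\,[J_c(T)-J_c].
$$
For $M=2$ both inequalities also hold in reverse, with another constant.

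Below, $c$ and $C$ are positive constants depending only on $M$. We write $\langle x\rangle=1+|x|$, $t_f(r)=\int_{|x|>r}f$, and $K^\ell=K\,1_{|\tau|\le\ell}$.

<u>Rotor with a retarded interaction</u>: We first study $G_K$ without imposing self-consistency.

*1. Linear response:* Discretizing $\tau$ at $T>0$ gives a finite classical $O(M)$ ferromagnet. Inequalities for such ferromagnets therefore apply, even when the couplings are not translation invariant. In particular $G\ge0$.

Split $s=(s',s'')$ into two blocks of at most two components each, and allow a nonnegative field along one coordinate axis. Consider the observables $s'_t\cdot s'_{t'}$, $s''_t\cdot s''_{t'}$, and the spin components along the field. Dunlop and Kunz, Pfister and Vuillermot [8] proved that two of these have nonnegative covariance if they belong to the same block, and nonpositive covariance otherwise. For $M=2$ the same-block statement also holds for the whole spin [9].

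In zero field, set $X_1=G_{12}G_{34}$, $X_2=G_{13}G_{24}$, $X_3=G_{14}G_{23}$. By symmetry,
$$
\mathbb E\,s_1^as_2^bs_3^cs_4^d=\delta_{ab}\delta_{cd}(X_1-W_1)+\delta_{ac}\delta_{bd}(X_2-W_2)+\delta_{ad}\delta_{bc}(X_3-W_3).
$$
The inequality for different blocks gives $W_i\ge0$. The inequality within a two-component block gives $2W_1+W_2+W_3\le X_2+X_3$ and its permutations. Now
$$
\mathrm{Cov}(s_1^1s_2^1,\,s_3\cdot s_4)=X_2+X_3-U,\qquad U=MW_1+W_2+W_3,
$$
and so
$$
0\le U\le\tfrac M2(X_2+X_3),\qquad U\le4\min_{i<j}(X_i+X_j)\le8\sum_{i<j}\sqrt{X_iX_j}. \tag{5}
$$

Along a path of kernels we therefore have
$$
\dot G=\mathcal L\dot K=G*\dot K*G-V\dot K,\qquad V(x,u)=\tfrac12\int U(0,x;w,w+u)\,dw. \tag{6}
$$
The kernel $V$ is symmetric, and even in each variable. Let $\mathcal L_0(x,u)=\frac12[(G*G)(x-u)+(G*G)(x+u)]$ be the kernel of the first term. Since $M\le4$, (5) gives the pointwise bounds
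$$
V\ge0,\qquad|\mathcal L|\le\mathcal L_0,\qquad\text{and}\quad\mathcal L\ge0\ \text{ if }M=2. \tag{7}
$$
The upper bound is the familiar Gaussian inequality [10]. The lower bound will replace monotonicity.

With $h=\sqrt G$ and $H_u(w)=h(w)h(w+u)$, (5) also gives
$$
V(x,u)\le4h(x)h(u)\sum_\pm(h*h)(x\pm u)+4\int H_u(w)H_u(w-x)\,dw. \tag{8}
$$
Finally, the covariance above equals $-\mathrm{Cov}(1-\hat n_1\cdot\hat n_2,\,s_3\cdot s_4)$. The fixed length of the rotor thus implies
$$
|X_2+X_3-U|\le2M(1-G_{12}). \tag{9}
$$

*2. Gaussian bound and zero temperature:* The free rotor has $G_0\le Ce^{-|\tau|/2}$, and $\int G_0\to4$ as $T\to0$. Take $T$ small enough that $7/2\le\int G_0\le9/2$. We consider only kernels with $\int K\le1/5$, which includes every solution. Integrating (7) along $tK$, $0\le t\le1$, yields
$$
G_K\le D_K\equiv\sum_{n\ge0}G_0*(K*G_0)^{*n},\qquad\textstyle\int D_K\le45. \tag{10}
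$$
It follows from (7) that $\|G_K-G_{K'}\|_p\le C\|K-K'\|_q$ for $1\le q\le p\le\infty$. For $\chi[K]=\int G_K$ we likewise get $\chi[K]\ge c$ and
$$
\left|\chi[K]^{-1}-\chi[K']^{-1}\right|\le\|K-K'\|_1. \tag{11}
$$

The function $D_K$ inherits the decay of $K$. In its $n$th term, one of the $2n+1$ steps has length at least $|x|/(2n+1)$. Hence
$$
t_D(r)\le C\sum_n(n+1)(0.9)^n\left[t_K\!\left(\tfrac r{2n+1}\right)+e^{-r/(4n+2)}\right], \tag{12}
$$
and $K\le C\langle x\rangle^{-2}$ implies $D_K\le C\langle x\rangle^{-2}$. If $K$ has range $\ell$, inserting an exponential weight in (10) shows that $e^{c|x|/\langle\ell\rangle}D_K$ is bounded in $L^1\cap L^\infty$.

To construct the $T=0$ state, let $K$ have range $1\le\ell\le\beta/8$, and compare circles of lengths $\beta$ and $\beta'\ge2\beta$. Only separations $|x|\le\beta/8$ need attention, since both correlators are exponentially small otherwise.

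Delete all $K$-bonds that do not lie within the open arc $(-\beta/2,\beta/2)$. By (5) and (10), this changes $G(x)$ by at most $Ce^{-c\beta/\ell}$. The two systems now differ only in the free segment joining the ends of the arc.

Pin both ends with an infinite field. A field in the first block raises $\mathbb E\,s'_0\cdot s'_x$, and a field in the second block lowers it. The pinned values do not depend on the free segment. They differ by $G_\parallel-G_\perp$, the difference between the correlators parallel and perpendicular to the pinned spin. On the shorter circle, rotation invariance and $W_2\ge0$ give
$$
G_\parallel-G_\perp=(M+2)\,\mathbb E\,s_0^1s_x^2s^1_{\beta/2}s^2_{\beta/2}\le Ce^{-c\beta/\ell}. \tag{13}
$$

Thus $G_K$ converges as $\beta\to\infty$, with error $Ce^{-c\beta/\ell}$. Lipschitz continuity in $K$ extends the limit to infinite range. The integrated form of (6) persists, with $V$ a weak-$*$ limit along the path considered, and so do all the bounds.

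*3. Spectral representation:* Define $\Gamma=1/\hat G_K+\hat K$. We claim that if $K$ is reflection positive, then so is $G_K$, and
$$
\Gamma(\omega)-\omega^2\ \text{ is nondecreasing and concave in }\omega^2\ge0. \tag{14}
$$

First take $T>0$ and $\hat K=\sum_jc_j^2d_j$, a finite sum with $d_j=(\omega^2+E_j^2)^{-1}$. This describes a rotor coupled linearly to oscillators $x_j$. The correlation matrix $\mathbf G$ of $(s^1,x^1_j)$ has the form (2), with a positive real symmetric matrix measure. Gaussian integration gives its entries:
$$
\hat G,\qquad c_jd_j\hat G,\qquad \delta_{ij}d_j+c_id_ic_jd_j\hat G .
$$
These identities extend from the nonzero Matsubara frequencies to all $\omega$. Indeed, both sides are bounded and analytic for $\mathrm{Re}\,\omega\ge1$, and $\sum1/\omega_n=\infty$.

The vector $z=(\Gamma,-c_j)$ satisfies $\mathbf Gz=(1,0)$, so $z^\dagger\mathbf Gz=\bar\Gamma$. Hence $\mathrm{Im}\,\Gamma\ge0$ when $\mathrm{Im}\,\omega^2>0$. Since $\Gamma>0$ for $\omega^2>0$, it has the representation [11]
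$$
\Gamma=\alpha_0+\alpha_1\omega^2+\int\frac{\omega^2\,\nu(dt)}{\omega^2+t},\qquad\nu\ge0 .
$$
The $f$-sum rule reads $\int E^2\sigma=g(M-1)/M=1$, so $\alpha_1=1$. An atom of $\sigma$ at zero only lowers $\Gamma(0)$. This proves (14) for finite sums. The same sum rule makes the measures $\sigma$ tight, so both claims pass to general $K$ and to $T=0$.

For a solution, put $y=J\hat Q\le1$. Then
$$
J\,\frac{(1-y)^2}{y}=\Gamma-2J\ge\omega^2 . \tag{15}
$$

<u>Paramagnetic phase</u>: We next derive estimates that hold uniformly over all solutions, including critical ones.

*1. No weight at infinite times:* We show that $t_K(r)\to0$ uniformly as $r\to\infty$. Suppose not. By monotonicity in $|\tau|$, there is then a sequence with $J_j\to J>0$, $\chi_j\to\chi$ and $Q_j\to Q_\infty$ almost everywhere, such that $m=\chi-\int Q_\infty>0$.

Since $K_j\le C/|\tau|$, we have $\|G_{K_j^\ell}-Q_j\|_\infty\le C/\ell$. Use this on $|\tau|\le R$, and use (12) outside. Taking $j\to\infty$, $\ell\to\infty$ and $R\to\infty$ in this order gives $\limsup\chi[K_j^\ell]\le\chi-m$.

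Equation (11) then implies $1/\chi\ge1/(\chi-m)-J^2m$, that is, $J^2\chi(\chi-m)\ge1$. This contradicts $J\chi\le1$.

*2. Decay of correlations:* We build up $K$ by increasing its range. By (6),
$$
\partial_\ell\Gamma^\ell(\omega)=2K(\ell)\varphi_\ell(\omega),\qquad
\varphi_\ell(\omega)=\frac{\int V^\ell(x,\ell)\cos\omega x\,dx}{\hat G^\ell(\omega)^2}, \tag{16}
$$
where superscripts refer to $K^\ell$.

For $h=\sqrt{G^\ell}$ and $\ell\ge1$, exponential decay gives $\|h\|_1\le C\sqrt\ell$. Since $D_K$ decreases with $|x|$, we have $h(\ell)^2\le t_D(\ell/2)/\ell$. The Schwarz inequality gives $(h*h)(\ell)^2\le Ct_D(\ell/2)$. So (8) implies
$$
\int V^\ell(x,\ell)\,dx\le\epsilon(\ell)\equiv C\sup t_D(\ell/2)^{1/2},
$$
with the supremum over solutions. By the preceding step and (12), $\epsilon(\ell)\to0$.

Let $a(\omega)=\hat K(0)-\hat K(\omega)$, and define $a^\ell$ similarly from $K^\ell$. By (10),
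$$
\hat G^\ell(0)-\hat G^\ell(\omega)\le\int(1-\cos\omega x)D_{K^\ell}\le C[\omega^2+a^\ell(\omega)].
$$
In particular $\hat G^\ell\ge c$ at small Matsubara frequencies. Also, (15) gives $\Gamma(\omega)-\Gamma(0)\ge J[y(0)-y(\omega)]^2\ge a(\omega)^2$. Bounding the cosine in (16) by one, which is allowed because $V\ge0$, we find
$$
a(\omega)^2\le C\omega^2+C\int_0^{\beta/2}K(\ell)\,\epsilon(\ell)\,a^\ell(\omega)\,d\ell. \tag{17}
$$

Treating each $E$ in (2) separately shows that $\int\min(\tau^2/\ell^2,1)K\le3a(1/\ell)$. Therefore
$$
t_K(\ell)+\ell K(\ell)\le Ca(1/\ell),\qquad a^\ell(\omega)\le C\omega^2\ell^2a(1/\ell).
$$
The part $\ell>1/\omega$ of (17) is at most $C\epsilon(1/\omega)a(\omega)^2$, and is absorbed on the left for small $\omega$. For $B(r)=r\,a(1/r)$ there remains
$$
B(r)^2\le C+C\int_1^r\epsilon(\ell)B(\ell)^2\,\frac{d\ell}\ell .
$$
Since $a$ is increasing and bounded, this extends from small Matsubara values of $1/r$ to all $1\le r\le\beta/2$.

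Gronwall's inequality and $\epsilon\to0$ give $B\le C\sqrt r$. By (12), this improves $\epsilon$ to $C\ell^{-1/4}$. A second application gives $B\le C$, and so
$$
Q(\tau)\le C\langle\tau\rangle^{-2}. \tag{18}
$$
The solutions therefore form a compact set in $L^1$, including as $T\to0$.

Every kernel used from now on is $O(\langle\tau\rangle^{-2})$. Thus $h\le C/\langle x\rangle$ and $h*h\le C\ln(2+|x|)/\langle x\rangle$, and (8) gives
$$
\sup_xV(x,u)+\int\langle x\rangle^{1/2}V(x,u)\,dx\le\frac{C\ln^2(2+|u|)}{\langle u\rangle^{3/2}}\le C\langle u\rangle^{-4/3}. \tag{19}
$$

*3. Regularity of the self-energy:* Regard $\varphi_\ell$ as an even function of small real $\omega$. By (19) and exponential decay on the scale $\ell$, its $k$th derivative is $O(\langle\ell\rangle^{k-5/4})$ for $k\le3$. Expand (16) to second order in $\omega$ and integrate over $\ell$. The remainder is at most
$$
C\int_0^\infty\ell^{-13/4}\min\left(|\omega\ell|^2,|\omega\ell|^3\right)d\ell\le C|\omega|^{9/4}.
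$$
The initial value $1/\hat G_0$ is smooth. Hence, for some bounded $Z$,
$$
\Gamma(\omega)-\Gamma(0)=Z\omega^2+O\!\left((|\omega|+T)^{9/4}\right). \tag{20}
$$
This was derived at Matsubara frequencies, but it holds between them as well. By (14), on each interval $\Gamma$ lies above its own chord and below the backward extension of the next chord.

*4. The branch and its endpoint:* By (7), the map $K\mapsto J^2G_K$ has local Lipschitz constant $J^2\chi^2$ in $L^1$. It also preserves reflection positivity. Every noncritical solution thus continues uniquely and continuously in $J$. This constructs the branch. If $J_c(T)<1/5$, all its limit points at $J_c(T)$ are critical.

At $T=0$, (15) gives
$$
1=Q(0)=\int\frac{y\,d\omega}{2\pi J}\le\frac1{\pi\sqrt J}\int_0^1\frac{1-y}{\sqrt y}\,dy=\frac4{3\pi\sqrt J}.
$$
So $J_c\le16/(9\pi^2)<1/5$. At a critical solution, (11) with $K'=0$ gives $1/4-J_c\le J_c$. These are the bounds in (A). Fix one limit point $K_c=J_c^2Q_c$. We show below that it is the only one.

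<u>Quantum critical region</u>: All limits are now taken along sequences of solutions with $J\to J_c$, $T\to0$ and $K\to K_c$.

*1. Scaling form:* The remainder in (20) is uniform, so $Z$ tends to its critical value $Z_c\ge1$. Set $b=\sqrt{Z_c/J_c}$. As $\omega\to0$, (15) and (20) give
$$
[1-y(\omega)]^2=b^2(\omega^2+\Delta^2)[1+o(1)]+O(T^{9/4}). \tag{21}
$$

Let $\eta\to0$ be a scale with $\Delta/\eta\to d$ and $T^{9/4}=o(\eta^2)$. For the rescaled measure $\sigma_\eta(dx)=\sigma(\eta\,dx)/\eta$ and each $z>0$,
$$
\int\frac{\sigma_\eta(dx)}{z^2+x^2}\to\frac b{J_c}\,\frac{\sqrt{z^2+d^2}-d}{z^2}.
$$
The continuity theorem for Stieltjes transforms implies
$$
\sigma_\eta(dx)\to\frac{2b}{\pi J_c}\,\frac{\sqrt{(x^2-d^2)_+}}{x}\,dx. \tag{22}
$$
At $T=0$, take $\eta=1/\tau$ and integrate against $xe^{-x}/2$. This gives
$$
\tau^2Q(\tau)\to\frac b{\pi J_c}\qquad(\tau\to\infty,\ \Delta\tau\to0). \tag{23}
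$$

*2. Comparison of two solutions:* It remains to determine $\Delta$. Take solution 1 at $(J_1,T)$ and solution 2 at $(J_2,0)$. Put $\delta=J_1^2-J_2^2$ and $\Lambda=\max(T,\Delta_1,\Delta_2)$, and define
$$
S=(\Delta_1^2+\Delta_2^2)\ln\frac1\Lambda+T^2,\qquad
I=(\Delta_2^2-\Delta_1^2)\ln\frac1\Lambda+\frac{2\pi^2}3T^2 .
$$
Both are zero if $\Lambda=0$. Choose $\ell=T^{-9/10}$, which is infinite at $T=0$, and regard $A=K_1^\ell-K_2^\ell$ as a function on the line. Set
$$
\|A\|_*=\int\langle u\rangle^{-4/3}|A|,\qquad\mathcal N=S+|\delta|+\|A\|_* .
$$
We claim that $\|A\|_\infty\le C\mathcal N$, and that for each fixed $R\ge1$,
$$
\frac1{2R}\int_{-R}^RA=\frac{J_cb}{2\pi}\,I+O(\mathcal NR^{-1/2})+o(\mathcal N). \tag{24}
$$

Use the norm $\|f\|=\|f\|_\infty+\int\langle x\rangle^{1/2}|f|$. Convolution with any function that is $O(\langle x\rangle^{-2})$ is bounded in this norm. Let
$$
\Xi(K,K')=G_K-G_{K'}-G_K*(K-K')*G_{K'} .
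$$
Along $K_t=K'+t\dot K$, Eq. (6) gives
$$
\dot\Xi=G_t*\dot K*\Xi-V\dot K+t\,\dot K*G_{K'}*V\dot K .
$$
By (19) and Gronwall's inequality, $\|\Xi(K,K')\|\le C\|K-K'\|_*$.

Apply this bound to $(K_i,K_i^\ell)$, for which $\|K_i-K_i^\ell\|_*\le C\ell^{-7/3}\le CT^2$. Apply it also to $(K_1^\ell,K_2^\ell)$ on the line. Then periodize all functions on the line, which adds only $O(T^2)$ to their norms. By (13), the circle and periodized line correlators of $K_1^\ell$ differ by $o(T^2)$.

Let $g_i$ be the transform of the line correlator of $K_i^\ell$, and let $k_i=\hat K_i-\hat K_i^\ell$. At Matsubara frequencies we have shown that
$$
g_i(1+\hat Q_ik_i)-\hat Q_i\qquad\text{and}\qquad g_1-g_2-g_1g_2\hat A
$$
are transforms of functions with norm $O(\mathcal N)$. Multiply the last expression by $(1+\hat Q_1k_1)(1+\hat Q_2k_2)$. It follows that
$$
\hat f=\hat Q_1-\hat Q_2-\hat Q_1\hat Q_2(\hat K_1-\hat K_2)
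$$
satisfies $\|f\|\le C\mathcal N$. In terms of $y_i=J_i\hat Q_i$,
$$
\hat p\equiv(y_1-y_2)(1-y_1y_2)=J_1\hat f+(J_1/J_2-1)\,y_2(1+y_1^2),\qquad\|p\|\le C\mathcal N. \tag{25}
$$
Consequently,
$$
|\hat p(\omega)-\hat p(0)|\le C\mathcal N\min(|\omega|^{1/2},1),\qquad
\hat p(0)=b^2(\Delta_2^2-\Delta_1^2)+O(\Lambda^3).
$$

For $\omega\ne0$ let $\kappa=y_1y_2/(1-y_1y_2)$. By (15) and $1-y_i\ge b\Delta_i$, we have $\kappa\le C\min[(|\omega|+\Lambda)^{-1},\omega^{-4}]$. By (21), $\kappa\sim1/(2b|\omega|)$ for $\Lambda\ll|\omega|\ll1$. Inverting (25) gives
$$
J_1Q_1-J_2Q_2^{\rm per}=p+T\sum_{\omega\ne0}\Big\{\hat p(0)+[\hat p(\omega)-\hat p(0)]\Big\}\kappa\cos\omega\tau+O\big(T(\Delta_1+\Delta_2)\big).
$$
At $T=0$ the sum is an integral. The terms on the right behave as follows.

- The last term, from the zero mode, is $o(S)$.
- The $\hat p(0)$ term is $O(S)$ everywhere. For bounded $\tau$ it equals $(b/2\pi)(\Delta_2^2-\Delta_1^2)\ln(1/\Lambda)+o(S)$.
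- The other two terms are $O(\mathcal N)$, and their averages over $[-R,R]$ are $O(\mathcal NR^{-1/2})$.

Next, $J_2(Q_2^{\rm per}-Q_2)=J_2\sum_{m\ne0}Q_2(\tau+m\beta)$ is $O(T^2)$. For bounded $\tau$ it equals $\pi bT^2/3+o(S)$. This follows from (23) if $\Delta_2/T\to0$, and from $T^2=o(S)$ if $\Delta_2/T$ stays away from zero.

The claim now follows from the identity, valid for $|\tau|\le\ell$,
$$
A=J_1(J_1Q_1-J_2Q_2^{\rm per})+J_1J_2(Q_2^{\rm per}-Q_2)+(J_1-J_2)J_2Q_2 .
$$

*3. The length constraint:* At fixed $x$, (7) and (18) give $Q_i(x)-G_{K_i^\ell}(x)=O(\ell^{-3})$. Together with (13), this yields
$$
A(x)=\delta\,Q_2(x)+J_1^2(\bar{\mathcal L}A)(x)+o(\mathcal N), \tag{26}
$$
where $\bar{\mathcal L}$ is the average of $\mathcal L$ on the segment from $K_2^\ell$ to $K_1^\ell$. We need the following rigidity property.

*If functions $F_j\ge0$ are uniformly bounded and satisfy $F_j\le J_1^2|\bar{\mathcal L}|F_j+o(1)$ pointwise along the sequence, then $F_j\to0$ pointwise.*

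To prove it, let $F=\limsup F_j$ and $P=J_c^2\,Q_c*Q_c$. The interpolating correlators converge to $Q_c$ in $L^1\cap L^\infty$, so (7) and Fatou's lemma give $F\le P*F$.

Now $P$ is a positive, even probability density with $1-\hat P\sim2b|\omega|$. Its random walk is recurrent by the Chung–Fuchs criterion [12]. Along this walk the continuous function $P*F$ is a bounded submartingale, so it converges. Recurrence then forces $P*F$ to be a constant $F_0$, and $F=F_0$ almost everywhere.

On the other hand, (7), (9) and dominated convergence show that $F(x)\to0$ as $x\to0$. Hence $F_0=0$, as required.

If $\delta=o(\mathcal N)$, apply this property to $|A|/\mathcal N$. We obtain $\|A\|_*=o(\mathcal N)$ and, from (24), $I=o(\mathcal N)$. In particular $S+|\delta|=o(\mathcal N)$ is impossible when $\mathcal N>0$. We conclude that
$$
\mathcal N=O(S+|\delta|),\qquad\text{and}\qquad\delta=o(S)\ \Longrightarrow\ I=o(S). \tag{27}
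$$

For $M=2$ and $\delta>0$ we can also show that
$$
I\ge c\,\delta-o(S). \tag{28}
$$
By (27), we may assume that $\mathcal N=O(\delta)$. Since $\bar{\mathcal L}\ge0$, the rigidity property applies to the negative part of $A/\delta$. Equation (26) then gives $A/\delta\ge Q_c-o(1)$.

We extend this lower bound to large times with a barrier. Let $\rho=C_1\langle x\rangle^{-4/3}1_{|x|>R_0}$, with $R_0\ge1$. By (19) we can choose $C_1$ so that $\rho(x)\ge J_1^2\int V(x,u)\,du$ for $|x|>R_0$. Subtract a constant on $[-1,1]$ to obtain a function $\tilde\rho$ of zero integral. Its transform is at most $CR_0^{-1/6}\min(|\omega|^{1/6},1)$ in modulus.

Fourier inversion therefore solves $\Phi-P*\Phi=\tilde\rho$ with $\|\Phi\|_\infty\le CR_0^{-1/6}$. Fix $R_0$ so that this is at most $1/4$, and put $\Psi=Q_c(R_0)(\frac12-\Phi)$. Then
$$
\Psi\le A/\delta+o(1)\quad(|x|\le R_0),\qquad\Psi\le J_1^2\bar{\mathcal L}\Psi+o(1)\quad(|x|>R_0).
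$$
The rigidity property applied to $(\Psi-A/\delta)_+$ gives $\liminf A/\delta\ge Q_c(R_0)/4$ everywhere. With (24), this proves (28).

*4. Critical laws:* Take solution 1 to be $K_c$, and solution 2 to be any nearby solution at $(J_c,0)$. Then $\delta=0$ and $I=S$, so (27) forces $S=\mathcal N=0$. Thus $K_c$ is the only solution at $(J_c,0)$ in some closed $L^1$ ball.

By compactness, solutions in this ball converge to $K_c$ as $(J,T)\to(J_c,0)$. A continuous branch therefore cannot leave the ball near that point. In particular, the $T=0$ branch converges to $K_c$.

On any interval $[0,J_0]$ with $J_0<J_c$, the contraction is uniform. There the branch at small $T$ exists and converges to the $T=0$ branch. Taking $J_0$ close to $J_c$ shows that it too enters the ball.

Suppose that $J_c(T)\le J_c$ along a sequence $T\downarrow0$. Compare a critical solution at $J_c(T)$ with the $T=0$ solution at the same coupling. Then $\delta=\Delta_1=0$ and $I\ge S>0$, contradicting (27). This completes (A).

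Now compare the two branches at the same $J\le J_c$. Equation (27) gives
$$
\Delta_1^2\sim\Delta_2^2+\frac{2\pi^2T^2}{3\ln(1/\Lambda)}.
$$
If $\Lambda=T$, this is (4). If $\Lambda>T$, the thermal term is $o(\Lambda^2)$ in both formulas. This proves (C).

It follows that $T^{9/4}=o(\Delta^2)$. Equations (21)–(23), with $\eta=\Delta$ in (22), now give (B).

Finally, compare $K_c$ with the $T=0$ branch, for which $I=S=\Delta^2\ln(1/\Delta)$. Compare also a critical solution at $J_c(T)$ with $K_c$, for which $I=2\pi^2S/3$ and $S=T^2$. In both cases (27) excludes $\delta=o(S)$, which gives the inequalities in (D).

For $M=2$, (28) reverses the first inequality. Applied to the branch at $J>J_c$ and to $K_c$, it gives $J-J_c\le CT^2$. The branch must therefore end within this distance, which reverses the second.

We have shown that the $M=\infty$ scaling function is exact for rotors with two, three and four components. Two points differ from Ref. [1]. First, the thermal gap survives at finite $M$: any spectral weight below $\Delta$ vanishes in the scaling limit (3). Second, the threshold at $J_c$ is $\pi\sqrt{2/3}\;T/\ln^{1/2}(1/T)$, smaller by a factor $\sqrt2$ than the value printed there. Our value is the one given by Landau theory [3]. At $M=\infty$ it follows from balancing the thermal weight $\pi^2T^2/3$ against the loss $\frac12\Delta^2\ln(1/T)$ in the length constraint.

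Several questions remain open. For $M=3,4$ we have not proved the reverse inequalities in (D). They could fail if the nonuniversal coefficient of $J_c-J$ vanished accidentally, though (A)–(C) do not depend on that coefficient. The bounds (5) are unavailable for $M\ge5$. We have also not treated the glass phase, or excluded a competing saddle point of lower free energy.
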